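\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[a4paper,total={6in,8.8in}]{geometry}
\usepackage{booktabs,enumitem,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mink}{\mathbb{M}^2}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Global rigidity is not a generic property in the Minkowski plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A realisation of a graph is \emph{globally rigid} if its edge lengths determine it up to congruence.
In Euclidean space, either all generic realisations of a given graph are globally rigid or none is.
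Gortler and Thurston asked whether this remains true for an indefinite metric.
We show that in the Minkowski plane it fails for infinitely many graphs.
For every $k\geq 1$ we give a minimally rigid graph on $6k+2$ vertices, and an open set of edge lengths, for which exactly one of its exponentially many complex realisations is real.
We also show that any counterexample is minimally rigid, has no proper rigid subgraph other than its edges, and has an odd realisation number.
Our first example is therefore the smallest possible.
\end{abstract}

\section{Introduction}

A realisation of a graph is called \emph{globally rigid} if every realisation with the same edge lengths has the same distance between every pair of vertices.
By the theorems of Connelly \cite{Con} and of Gortler, Healy and Thurston \cite{GHT}, global rigidity in Euclidean space is a \emph{generic property}: for each graph, it holds either for all generic%
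\footnote{A realisation is \emph{generic} if its coordinates are algebraically independent over $\Q$. A point of an irreducible variety $Y$ defined over $\Q$ is generic if its coordinates have transcendence degree $\dim Y$ over $\Q$.}
realisations or for none.
This is what allows one to speak of globally rigid graphs.
In the plane these graphs were characterised by Hendrickson \cite{Hen} and by Jackson and Jord\'an \cite{JJ}.

Gortler and Thurston \cite{GT} studied the same notion for indefinite metrics.
They proved that \emph{all} generic realisations of a graph in a pseudo-Euclidean space are globally rigid if and only if the graph is globally rigid in Euclidean space of the same dimension $d$.
Whether some other graph might have \emph{some} globally rigid generic realisations was left as an open question \cite[Section~4]{GT}.
They excluded this for graphs that contain a globally rigid subgraph on at least $d+1$ vertices.

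The Euclidean proof already breaks down in the Minkowski plane.
That proof shows that the number of realisations with given generic edge lengths is even unless the graph is globally rigid.
However, Jackson and Owen \cite{JO} found a graph with 45 complex realisations, and this graph always has an odd number of Minkowski realisations \cite[Remark~3]{GT}.
Dewar, Nixon and Smith \cite{DNS} recently constructed infinitely many minimally rigid graphs with an odd number of complex realisations, and found strong restrictions on their structure.
These results do not decide whether the odd number of Minkowski realisations can be~$1$.

In this paper we show that it can, and so answer the question of Gortler and Thurston negatively in the plane.
Higher dimensions are not considered here.
To restrict the possible counterexamples we use the method of Dewar, Grasegger, Schicho, Tewari and Warren \cite{DGSTW}, who count complex realisations by factorising the edge length map through the realisation spaces of subgraphs.
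We follow the real points through this factorisation.
Their decomposition into rigid subgraphs settles the question for all graphs outside one narrow class.
Inside that class we decompose into quadrilaterals instead, and this turns realisations into periodic orbits of a correspondence on the real line.

\subsection{A precise formulation of the question}

We describe the \emph{Minkowski plane} $\Mink$ in light-cone coordinates, so it is $\R^2$ with the quadratic form $\|(X,Y)\|^2=XY$.
A rational change of coordinates turns this form into $X^2-Y^2$.
Its isometries are generated by the translations, the maps $(X,Y)\mapsto(tX,Y/t)$ with $t\neq0$, and the exchange of $X$ and $Y$.

A \emph{realisation} of $G=(V,E)$ is a map $p\colon V\to\Mink$.
The \emph{length} of a pair $\{i,j\}$ always means the squared length $\|p_i-p_j\|^2$, which may have either sign.
Two realisations are \emph{equivalent} if all edges have the same length in both, and \emph{congruent} if all pairs of vertices do.
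Thus $p$ is globally rigid if every realisation equivalent to $p$ is congruent to $p$.

Over $\C$ the forms $XY$ and $X^2+Y^2$ are equivalent.
The \emph{realisation number} $c_2(G)$ of a rigid graph is the number of complex realisations equivalent to a generic one, up to isometries, reflections included.

\subsection{Statement of results}

Following Penne \cite{Pen} and \cite{DNS}, we call a minimally rigid graph a \emph{MIG} if its only rigid subgraphs are itself and its single edges.

For $m\geq2$, let $W_m$ be the following graph.
Start with a cycle, the \emph{rim}, on the vertices $0,1,\dots,2m-1$.
Add two vertices $a,b$ joined by an edge, the \emph{axis}.
Finally add \emph{spokes} from $a$ to every even rim vertex and from $b$ to every odd one.
We write $L_n$ for the Lucas numbers, so $L_1=1$, $L_2=3$ and $L_{n+2}=L_{n+1}+L_n$.

\begin{theorem}\label{thm:main}
Global rigidity is not a generic property in $\Mink$. More precisely, the following hold.
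\begin{enumerate}[label=(\roman*)]
\item\label{it:pos} Let $G$ be any graph other than a MIG with at least four vertices and odd realisation number.
Then a generic realisation of $G$ in $\Mink$ is globally rigid if and only if $G$ is globally rigid in $\R^2$.
\item\label{it:neg} For every $m\geq2$, the graph $W_m$ is minimally rigid, and
\[ c_2(W_m)=4^m-L_{2m}-1. \]
It has a generic realisation in $\Mink$ that is not globally rigid.
It has a generic realisation in $\Mink$ that is globally rigid if and only if $3$ divides $m$.
\end{enumerate}
\end{theorem}

The main contribution is \ref{it:neg}.
Part \ref{it:pos} extends the planar case of \cite[Theorem~5]{GT}.
It can also be obtained by combining the parity argument of \cite{GT} with the result of \cite{DNS} that a graph with odd realisation number greater than $1$ is a MIG; we give a direct proof using the decomposition map of \cite{DGSTW}.

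The globally rigid realisations in \ref{it:neg} come from explicit edge lengths.

\begin{theorem}\label{thm:explicit}
Let $3$ divide $m$, and extend
\[ (\alpha_0,\alpha_1,\dots,\alpha_5)=(4,-1,-2,-4,1,2) \]
periodically along the rim of $W_m$.
Let $\theta^*$ give length $0$ to the axis, and length $\alpha_i$ both to the spoke at $i$ and to the rim edge $\{i,i+1\}$.
Then every real vector of edge lengths that is sufficiently close to $\theta^*$, and gives the axis nonzero length, has exactly one realisation in $\Mink$ up to isometry.
\end{theorem}

Table~\ref{tab:numbers} lists the first few cases.

\begin{table}[ht]
\centering
\begin{tabular}{rrrc}
\toprule
$m$ & $|V|$ & $c_2(W_m)$ & globally rigid generic realisation in $\Mink$\\\midrule
2 & 6 & 8 & no\\
3 & 8 & 45 & yes\\
4 & 10 & 208 & no\\
5 & 12 & 900 & no\\
6 & 14 & 3\,773 & yes\\\bottomrule
\end{tabular}
\caption{Theorem~\ref{thm:main}\ref{it:neg} for small $m$.}
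\label{tab:numbers}
\end{table}

\subsection{Examples}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill=black!75,inner sep=0pt,minimum size=4pt},
                    e/.style={line width=1.2pt,black!55}]
  \foreach \i/\l in {0/4,1/-1,2/-2,3/-4,4/1,5/2}{
    \node[v] (r\i) at (60*\i:1.7) {};
    \node[font=\scriptsize] at (60*\i:2.35) {$\alpha_{\i}=\l$};
  }
  \node[v,label={[font=\scriptsize]45:$a$}] (a) at (0.45,0.2) {};
  \node[v,label={[font=\scriptsize]225:$b$}] (b) at (-0.45,-0.2) {};
  \draw[e] (r0)--(r1)--(r2)--(r3)--(r4)--(r5)--(r0);
  \draw[e] (a)--(r0) (a)--(r2) (a)--(r4) (b)--(r1) (b)--(r3) (b)--(r5);
  \draw[e,dashed] (a)--(b);
\end{tikzpicture}
\caption{The graph $W_3$. The number at a rim vertex is the length of its spoke and of the rim edge leaving it anticlockwise. The dashed axis has a small nonzero length.}
\label{fig:w3}
\end{figure}

\begin{example}
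The graph $W_3$ in Figure~\ref{fig:w3} is a cube with one long diagonal.
For generic edge lengths near $\theta^*$, one of its 45 complex realisations is real, and the others form 22 conjugate pairs.
According to the computations reported in \cite[Section~1]{DNS}, only one minimally rigid graph on at most eight vertices has an odd realisation number greater than~$1$.
So $W_3$ is the graph of Jackson and Owen, and by Theorem~\ref{thm:main}\ref{it:pos} it is the unique smallest counterexample.
\end{example}

\begin{example}
Join two copies of $K_{3,3}$ by three disjoint edges.
The result is minimally rigid and has no triangle, so it has no globally rigid subgraph on three or more vertices, and \cite[Theorem~5]{GT} does not apply.
It is not a MIG, so none of its generic realisations in $\Mink$ is globally rigid.
\end{example}

\subsection{Structure of paper and notation}

Section~\ref{sec:background} collects the results that we quote.
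Section~\ref{sec:pos} proves Theorem~\ref{thm:main}\ref{it:pos}.
In Section~\ref{sec:wheels} we describe the realisations of $W_m$ and count the complex ones.
In Section~\ref{sec:real} we count the real ones and complete the proofs.

Graphs are simple and have at least two vertices.
The words \emph{rigid}, \emph{minimally rigid} and \emph{globally rigid}, when applied to a graph, refer to the Euclidean plane.
The symbol $\F$ stands for $\R$ or $\C$.
Results of \cite{GT} are numbered as in the arXiv version.

\section{Background on rigidity theory}\label{sec:background}

\subsection{Combinatorial rigidity}

A rigid graph is \emph{redundantly rigid} if it stays rigid when any one edge is deleted.
Every circuit of the planar rigidity matroid is rigid and has at least four vertices.
We use the following known results.

\begin{theorem}\label{thm:known}
Let $G$ be a graph.
\begin{enumerate}[label=(\alph*)]
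\item\label{it:jj} \cite{Hen,JJ} If $G$ has at least four vertices, then it is globally rigid if and only if it is 3-connected and redundantly rigid.
\item\label{it:gt} \cite[Theorem~4]{GT} All generic realisations of $G$ in $\Mink$ are globally rigid if and only if $G$ is globally rigid.
\item\label{it:ght} \cite{GHT}, see also \cite[Theorem~3]{GT}. If $G$ is rigid but not globally rigid, then the Euclidean realisations equivalent to a generic one form an even number of congruence classes.
\end{enumerate}
\end{theorem}

\subsection{Algebraic geometry and rigidity}

The \emph{Cayley--Menger variety} $R_V$ is the Zariski closure of the set of vectors $(\|p_i-p_j\|^2)_{\{i,j\}\subseteq V}$ with $p\colon V\to\C^2$.
It is irreducible of dimension $2|V|-3$.
The \emph{graph map} $p_G$ projects $R_V$ onto the coordinates indexed by $E$.
If $G$ is rigid, then $p_G$ is generically finite, of degree $c_2(G)$ over its image \cite[Section~2.2]{DGSTW}.

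Let $\mu\in R_V$ be real and generic, with $|V|\geq3$.
Its Gram matrix, taken with respect to any base vertex, has rank $2$ and is positive semidefinite, negative semidefinite or indefinite.
We call $\mu$ \emph{positive}, \emph{negative} or \emph{Lorentzian} accordingly.
Positive points come from generic Euclidean realisations, and all their coordinates are positive.
Negative points are the negatives of positive ones, and Lorentzian points come from realisations in $\Mink$.
No three vertices are collinear in these realisations, so \emph{the type of $\mu$ is determined by its restriction to any three vertices}.

\begin{lemma}\label{lem:fibre}
Let $f\colon R_V\to Y$ be a dominant and generically finite morphism defined over $\Q$, and let $y\in Y$ be real and generic.
Then all points of $f^{-1}(y)$ are generic, and the number of real ones is congruent to $\deg f$ modulo $2$.
\end{lemma}

\begin{proof}
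The coordinates of a point of the fibre have transcendence degree at least $\dim Y=\dim R_V$.
The fibre has $\deg f$ points, and complex conjugation pairs up the non-real ones.
\end{proof}

The next lemma is the main tool of \cite{DGSTW}.

\begin{lemma}[{\cite[Lemmas~5 and~7]{DGSTW}}]\label{lem:decomp}
Let $G$ be rigid, let $e$ be an edge such that $G-e$ is not rigid, and let $G_1,\dots,G_t$ be the maximal rigid subgraphs of $G-e$.
Then the \emph{decomposition map}
\[ d\colon R_V\longrightarrow R_{V(G_1)}\times\dots\times R_{V(G_t)}\times\C, \]
which restricts a point to each $V(G_i)$ and to $e$, is dominant and generically finite.
\end{lemma}

Every edge of $G-e$ lies in some $G_i$, so $p_G$ factors through $d$.

\section{Proof of Theorem~\ref{thm:main}\ref{it:pos}}\label{sec:pos}

We apply Lemma~\ref{lem:fibre} to the decomposition map and then to the graph map.
Dominance of $d$ lets us choose the lengths in the different factors independently, and this reveals the parity of its degree.

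\begin{lemma}\label{lem:block}
In the setting of Lemma~\ref{lem:decomp}, suppose that $G_1$ has at least three vertices.
Then no generic realisation of $G$ in $\Mink$ is globally rigid.
\end{lemma}

\begin{proof}
Choose a real generic point $y$ of the target of $d$ whose first component is positive and whose last coordinate is a negative number.
A real point of $d^{-1}(y)$ would be positive, as its restriction to $V(G_1)$ is.
It would then give $e$ a positive length, which is impossible.
So this fibre has no real points, and $\deg d$ is even by Lemma~\ref{lem:fibre}.

Now let $\mu\in R_V$ come from a generic realisation $p$ in $\Mink$.
By Lemma~\ref{lem:fibre} again, the fibre of $d$ through $\mu$ contains a second real point $\mu'$.
This point is Lorentzian, since it agrees with $\mu$ on $V(G_1)$.
It therefore comes from a realisation in $\Mink$ that is equivalent but not congruent to $p$.
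\end{proof}

The argument for the following lemma is that of \cite{JO,GT}.

\begin{lemma}\label{lem:parity}
Let $G$ be rigid but not globally rigid, and let $p$ be a generic realisation in $\Mink$.
The number of congruence classes of realisations in $\Mink$ equivalent to $p$ has the same parity as $c_2(G)$.
\end{lemma}

\begin{proof}
These classes are the Lorentzian points in a generic fibre of $p_G$.
The number of positive points in this fibre is even by Theorem~\ref{thm:known}\ref{it:ght}.
Negating all lengths shows that the number of negative points is even too.
Now apply Lemma~\ref{lem:fibre}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:pos}]
Globally rigid graphs are covered by Theorem~\ref{thm:known}\ref{it:gt}.
So suppose that $G$ is not globally rigid, but has a globally rigid generic realisation $p$ in $\Mink$.
We must show that $G$ is a MIG with at least four vertices and that $c_2(G)$ is odd.

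The Minkowski and Euclidean rigidity matrices have the same generic rank.
If $G$ were not rigid, then $p$ would admit a nontrivial flex by the constant rank theorem.
Hence $G$ is rigid, and it has at least four vertices because smaller rigid graphs are complete.
By Lemma~\ref{lem:parity}, $c_2(G)$ is odd.

If two vertices separated $G$, we could reflect one side of the separation in the non-null line through them, and obtain an equivalent realisation not congruent to $p$.
So $G$ is 3-connected, and by Theorem~\ref{thm:known}\ref{it:jj} it has an edge $e$ such that $G-e$ is not rigid.
For any such edge, Lemma~\ref{lem:block} shows that $G-e$ has no rigid subgraph on three or more vertices.
In particular $G-e$ contains no circuit.
As $e$ lies in no circuit either, $G$ is minimally rigid.
Then every edge can play the role of $e$, and every proper subgraph misses some edge.
Hence $G$ is a MIG.
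\end{proof}

\section{Decomposing $W_m$ into quadrilaterals}\label{sec:wheels}

For a MIG, the decomposition map of Lemma~\ref{lem:decomp} is the graph map itself and gives no information.
We instead cover $W_m$ by the quadrilaterals formed by the axis, a rim edge and two spokes.
Each has one degree of freedom, and contributes one equation relating two consecutive rim vertices.
Writing such loop equations in light-cone coordinates is standard for complex realisations; see \cite{Wam,CGG}.

\subsection{The equations}

Put $n=2m$ and read rim indices modulo $n$.
Write a vector of edge lengths as $\theta=(\eps,\alpha,\lambda)\in\F^{1+2n}$.
Here $\eps$ is the length of the axis, $\alpha_i$ that of the spoke at $i$, and $\lambda_i$ that of $\{i,i+1\}$.
We always assume that every $\alpha_i$ is nonzero.

Suppose that $\eps\neq0$.
After an isometry we have $p_a=(0,0)$ and $p_b=(\eps,1)$.
The only nontrivial isometry fixing these points is the reflection $\sigma(X,Y)=(\eps Y,X/\eps)$.
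The spokes have the required lengths exactly when
\[
p_i=\Bigl(\frac{\alpha_i}{s_i},\,s_i\Bigr)\quad(i\text{ even}),\qquad
p_i=\Bigl(\eps-\frac{\alpha_i}{s_i},\,1-s_i\Bigr)\quad(i\text{ odd}),
\]
for some $s\in(\F^*)^n$.
In these coordinates $\sigma$ acts by $s_i\mapsto\alpha_i/(\eps s_i)$.
The length of $\{i,i+1\}$ is $(\eps-\alpha_i/s_i-\alpha_{i+1}/s_{i+1})(1-s_i-s_{i+1})$, and it equals $\lambda_i$ exactly when
\begin{equation}\label{eq:F}
F_i:=(\alpha_{i+1}s_i+\alpha_is_{i+1}-\eps s_is_{i+1})(1-s_i-s_{i+1})+\lambda_is_is_{i+1}=0.
\end{equation}
Thus \emph{the realisations over $\F$, up to isometry, are the $\sigma$-orbits of solutions of \eqref{eq:F} in $(\F^*)^n$}.

The system \eqref{eq:F} also makes sense for $s\in\F^n$, and for $\eps=0$, when it consists of $n$ quadrics.
For every $\theta$ it is solved by each vector in $\{0,1\}^n$ with no two cyclically adjacent ones.
We call these solutions \emph{trivial}.
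They correspond to the independent sets of an $n$-cycle, so there are $L_n$ of them, and none gives a realisation.

A solution is \emph{nonsingular} if the Jacobian determinant is nonzero there.
Since $n$ is even, this determinant is
\begin{equation}\label{eq:jac}
\prod_i\frac{\partial F_i}{\partial s_i}-\prod_i\frac{\partial F_i}{\partial s_{i+1}}.
\end{equation}
Near a solution at which the second product is nonzero, we can solve the equations successively for $s_1,\dots,s_n$ as functions of $s_0$.
We call $s_0\mapsto s_n$ the \emph{return map}.
Nearby solutions correspond to its fixed points, and the given solution is nonsingular exactly when its derivative is not $1$.
At the origin, the return map $g_\theta$ satisfies
\begin{equation}\label{eq:return}
g_\theta(0)=0,\qquad g_\theta'(0)=\prod_i\Bigl(-\frac{\alpha_{i+1}}{\alpha_i}\Bigr)=1\qquad\text{for all }\theta.
\end{equation}

\subsection{Letting the axis become null}

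We say that $\theta^0=(0,\alpha,\lambda)$ is \emph{stable over $\F$} if its system \eqref{eq:F} has the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The homogeneous quadratic parts of the $F_i$ have no common zero in $\F^n\setminus\{0\}$.
\item\label{S2} Every solution in $\F^n$ with a zero coordinate is trivial.
\item\label{S3} Every nonzero solution in $\F^n$ is nonsingular, and $g_{\theta^0}''(0)\neq0$.
\end{enumerate}
The solutions in $\F^n$ are then bounded by \ref{S1} and isolated by \ref{S3}, so there are finitely many.

\begin{lemma}\label{lem:stable}
Let $\theta^0$ be stable over $\F$, with exactly $r$ nontrivial solutions in $\F^n$.
Then every $\theta\in\F^{1+2n}$ sufficiently close to $\theta^0$ with $\eps\neq0$ has exactly $r$ realisations over $\F$ up to isometry.
\end{lemma}

\begin{proof}
Choose small disjoint bounded neighbourhoods of the solutions for $\theta^0$.
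For $\theta$ close to $\theta^0$, each contains exactly one solution for $\theta$.
At a nonzero solution this is the implicit function theorem.
At the origin, \eqref{eq:return} gives $g_\theta(t)-t=t^2q(t,\theta)$ with $q$ analytic, and $q(0,\theta^0)\neq0$ by \ref{S3}.

In the neighbourhood of a trivial solution, the unique solution is still the trivial one.
The other $r$ solutions lie in $(\F^*)^n$ by \ref{S2}.
They lie in distinct $\sigma$-orbits, because their images under $\sigma$ are large when $\eps$ is small.

It remains to show that every $\sigma$-orbit of solutions meets one of the neighbourhoods.
Suppose not, and take a sequence $\theta\to\theta^0$ with solutions $s\in(\F^*)^n$ whose orbits miss them all.
It suffices to find a subsequence along which $s$ or $\sigma(s)$ is bounded, since a limit point would be a solution for $\theta^0$.

As a polynomial in $s_{i+1}$, $F_i$ is quadratic with leading coefficient $\eps s_i-\alpha_i$.
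So if $s_i$ is bounded along a sequence of solutions, then so is $s_{i+1}$, and hence so are all coordinates.
If some $\eps s_i$ does not tend to $0$, then $\sigma(s)_i=\alpha_i/(\eps s_i)$ is bounded along a subsequence, and therefore so is $\sigma(s)$.
Otherwise $\eps|s|\to0$, where $|s|=\max_i|s_i|$.
If $|s|\to\infty$ along a subsequence, then dividing \eqref{eq:F} by $|s|^2$ shows that a limit point of $s/|s|$ violates \ref{S1}.
So in this case $s$ is bounded.
\end{proof}

The lengths in Theorem~\ref{thm:explicit} satisfy $\lambda_i=\alpha_i$.
This choice makes the return map have derivative zero at every nonzero trivial solution.

\begin{lemma}\label{lem:isosceles}
Let $\eps=0$ and $\lambda_i=\alpha_i$ for all $i$, and put $\beta_i=-\alpha_{i+1}/\alpha_i$.
Then \eqref{eq:F} is equivalent to
\begin{equation}\label{eq:beta}
s_{i+1}(1-s_{i+1})=\beta_is_i(1-s_i-s_{i+1}).
\end{equation}
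Near the origin this gives $s_{i+1}=\beta_i(s_i-s_i^2)+O(s_i^3)$.
If no $\beta_i$ equals $-1$, then every nonzero trivial solution is nonsingular.
\end{lemma}

\begin{proof}
The difference of the two sides of \eqref{eq:beta} is $F_i/\alpha_i$.
The expansion follows from $s_{i+1}=\beta_is_i\bigl(1-s_i/(1-s_{i+1})\bigr)$.
At $(s_i,s_{i+1})=(0,0)$, $(0,1)$ and $(1,0)$, the derivative of $F_i/\alpha_i$ in $s_{i+1}$ is $1$, $-1$ and $1+\beta_i$ respectively.
Its derivative in $s_i$ vanishes at $(0,1)$.
So at a nonzero trivial solution the first product in \eqref{eq:jac} vanishes and the second does not.
\end{proof}

\subsection{The complex count}

\begin{lemma}\label{lem:complex}
The graph $W_m$ is minimally rigid, and $c_2(W_m)=2^n-L_n-1$.
\end{lemma}

\begin{proof}
We claim that $\theta^0=(0,\alpha,\lambda)$ is stable over $\C$ if the $\alpha_i$ and $\lambda_i$ are algebraically independent.

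The quadratic part of $F_i$ is $(\lambda_i-\alpha_i-\alpha_{i+1})s_is_{i+1}-\alpha_{i+1}s_i^2-\alpha_is_{i+1}^2$.
At a common zero, $s_i=0$ forces $s_{i+1}=0$.
A nonzero common zero would therefore express all $n$ numbers $\lambda_i$ rationally in $\alpha$ and the ratios $s_{i+1}/s_i$.
These ratios have product $1$, so this contradicts independence and proves \ref{S1}.

In any solution, both neighbours of a zero coordinate lie in $\{0,1\}$.
So a nontrivial solution with a zero coordinate has a maximal run of $l\geq2$ nonzero coordinates, beginning and ending with $1$.
The $l-1$ numbers $\lambda_i$ along this run are then rational in $\alpha$ and the $l-2$ inner coordinates.
This is again impossible, and \ref{S2} follows.

The solutions in $(\C^*)^n$ form the fibre over the generic point $\lambda$ of a morphism $(\C^*)^n\to\C^n$ defined over $\Q(\alpha)$.
They are nonsingular by generic smoothness.
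The Jacobian determinants at the nonzero trivial solutions, and $g_{\theta^0}''(0)$, are rational functions of $(\alpha,\lambda)$.
By Lemma~\ref{lem:isosceles} they do not vanish at $\alpha_i=\lambda_i=(-1)^i$, where every $\beta_i=1$ and $g''(0)=-2n$.
This proves \ref{S3}.

By \ref{S1} and B\'ezout's theorem there are $2^n$ solutions, counted with multiplicity.
The origin has multiplicity $2$ and all others are simple, so $2^n-L_n-1>0$ solutions are nontrivial.
By Lemma~\ref{lem:stable}, this is the number of realisations on a nonempty open set of complex edge lengths.
In particular the $4m+1=2|V(W_m)|-3$ edges are independent, so $W_m$ is minimally rigid with the stated realisation number.
\end{proof}

\section{Real realisations and the proof of Theorem~\ref{thm:main}\ref{it:neg}}\label{sec:real}

We now take $\theta=\theta^*$, with $3$ dividing $m$.
The numbers $\beta_i$ are then $\frac14,-2,-2$, repeated with period $3$.
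Put $h(t)=t(1-t)$.
For a solution $s$, we call each quadruple
\[ (x,z,u,x')=(s_{3j},s_{3j+1},s_{3j+2},s_{3j+3}) \]
a \emph{step}.
By \eqref{eq:beta}, every step satisfies the following equations, each written in two equivalent forms:
\begin{align}
4h(z)&=x(1-x-z), & (z-1)(4z-x)&=x^2, \tag{A}\label{A}\\
h(u)&=-2z(1-z-u), & (1-u)(u+2z)&=2z^2, \tag{B}\label{B}\\
h(x')&=-2u(1-u-x'), & (1-x')(x'+2u)&=2u^2. \tag{C}\label{C}
\end{align}
Thus $z=A_\pm(x)$, $u=B_\pm(z)$ and $x'=B_\pm(u)$, with independent choices of sign, where
\[
A_\pm(t)=\frac{4+t\pm\sqrt{(4-t)^2+16t^2}}{8},\qquad
B_\pm(t)=\frac{1-2t\pm\sqrt{2-(1-2t)^2}}{2}.
\]
The functions $B_\pm$ are real only on $[-\delta,1+\delta]$, where $\delta=(\sqrt2-1)/2<0.21$.
So in a real solution every $z$ and every $u$ lies in this interval.
We use the following properties.
\begin{itemize}
\item $A_+$ is strictly convex, with minimum $A_+(0)=1$.
$A_-$ is strictly concave, and $A_-(0)=A_-(1)=0$.
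\item $B_+$ is strictly concave, with maximum $B_+(0)=1$, and $B_+(1)=0$.
$B_-$ is strictly convex, with minimum $B_-(1)=-1$, and $B_-(0)=0$.
Also $B_\pm(-\delta)=1/\sqrt2$.
\item Consequently every $u$ and every $x$ is at most $1$, and $u\leq0$ implies $x'\in[0,1]$.
\end{itemize}
We call a step \emph{high} if $z=A_+(x)$ and \emph{low} if $z=A_-(x)$.
In the next three lemmas, all steps belong to a real solution.

\begin{lemma}\label{lem:high}
Every step has $x>-\frac34$.
A high step has $x<\frac23$, $u=B_+(z)\leq0$ and $x'\in[0,1]$.
A high step with $0\leq x\leq\frac13$ has $h(x')\leq\frac{20}{11}x^2$.
\end{lemma}

\begin{proof}
A low step with $x\leq-\frac34$ would have $z\leq A_-(-\frac34)=(13-\sqrt{505})/32<-\frac14$, which is impossible.

In a high step $z\geq1$.
Then $B_-(z)\leq-\frac12<-\delta$, so $u=B_+(z)\leq0$ and $x'\in[0,1]$.
Since
\[ B_+(1.1)=\tfrac12\bigl(-1.2+\sqrt{0.56}\bigr)<-0.225<-\delta, \]
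we have $z<1.1$.
Now \eqref{A} gives $10x^2<4.4-x$, and hence $-\frac34<x<\frac23$.

Suppose also that $0\leq x\leq\frac13$, and put $v=-u\in[0,\frac14]$.
By \eqref{A} we have $z-1\leq\frac3{11}x^2$.
Equation \eqref{B} reads $v(2z-1-v)=2z(z-1)$, so
\[ v\leq\frac{2z}{2z-5/4}\,(z-1)\leq\tfrac83(z-1)\leq\tfrac8{11}x^2. \]
Finally, \eqref{C} gives $h(x')\leq2v(1+v)\leq\frac52v\leq\frac{20}{11}x^2$.
\end{proof}

\begin{lemma}\label{lem:low}
A low step with $x\in[0,1]$ has $x'\in[0,1]$ and
\[ h(x')\leq4h(z)=h(x)-xz,\qquad 4h(z)<\tfrac29. \]
\end{lemma}

\begin{proof}
The equality is \eqref{A}.
Here $0\leq z<1$, and \eqref{A} gives $4z(1-z)\leq(1-z)^2/4$.
So $z\leq\frac1{17}$ and $4h(z)\leq\frac{64}{289}<\frac29$.

Suppose first that $u=B_-(z)$, and put $v=-u\geq0$.
Then $x'\in[0,1]$.
Equation \eqref{B} reads $v(1+v)=2z(1-z+v)$.
The right side is at least $z(1+v)$, so $v\geq z$.
The second form of \eqref{C} gives $x'\geq2v$.
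Hence
\[ h(x')=2v(1+v)-2vx'=4h(z)+4zv-2vx'\leq4h(z). \]

Suppose instead that $u=B_+(z)$.
Then $u+2z\geq\frac12$, so \eqref{B} gives $0\leq1-u\leq4z^2<\frac1{70}$.
Since $B_+(u)\geq0$, we have $B_-(u)=1-2u-B_+(u)<-\frac34$.
Lemma~\ref{lem:high}, applied to the next step, excludes this value of $x'$.
So $x'=B_+(u)\in[0,1]$.
Writing \eqref{C} as $x'(x'+2u-1)=2u(1-u)$, we obtain
\[ h(x')\leq x'\leq3(1-u)\leq12z^2\leq z\leq4h(z). \qedhere \]
\end{proof}

\begin{lemma}\label{lem:nonneg}
Every step has $x\in[0,1]$.
\end{lemma}

\begin{proof}
We show that $x'<0$ implies $x'<x<0$.
This suffices: if some $s_{3j}$ were negative, the largest negative one would have a larger negative predecessor.

Let $x'<0$.
By Lemmas~\ref{lem:high} and~\ref{lem:low}, the step is low and $x<0$.
So $z<0$, $u\in(0,1]$ and $x'=B_-(u)$.
Put $\xi=-x>0$ and $\zeta=-z\in(0,\frac14)$.
Equation \eqref{A} becomes
\begin{equation}\label{eq:xi}
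4\zeta(1+\zeta)=\xi(1+\xi+\zeta).
\end{equation}
If $12\zeta>5\xi$, then $\xi<\frac35$, and \eqref{eq:xi} gives $4\zeta<\xi(1+\xi)<\frac85\xi$, a contradiction.
So $12\zeta\leq5\xi$.

The second form of \eqref{B} gives $u>2\zeta$.
As $B_-$ is strictly decreasing on $[0,1]$, we have $x'<B_-(2\zeta)$.
The numbers $B_\pm(2\zeta)$ are the roots of $t^2+(4\zeta-1)t-4\zeta(1-2\zeta)$.
By \eqref{eq:xi}, the value of this polynomial at $t=x$ is $\zeta(12\zeta-5\xi)\leq0$.
Hence $x\geq B_-(2\zeta)>x'$.
\end{proof}

These estimates show that the set $[0,\frac13]\cup[\frac23,1]$ is a trap, and only one solution avoids it.

\begin{lemma}\label{lem:unique}
For $\theta=\theta^*$, the system \eqref{eq:F} has exactly one nontrivial real solution.
This solution is nonsingular and has no zero coordinate.
\end{lemma}

\begin{proof}
Let
\[ S=\{x\in[0,1]: h(x)\leq\tfrac29\}=[0,\tfrac13]\cup[\tfrac23,1]. \]
A step with $x\in S$ has $h(x')\leq h(x)$, and the inequality is strict unless $h(x)=0$.
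For a low step this is Lemma~\ref{lem:low}, because $x\in(0,1)$ implies $xz>0$.
For a high step, Lemma~\ref{lem:high} gives $x\leq\frac13$, and then $h(x')\leq\frac{20}{11}x^2$ while $2x^2\leq h(x)$.

Suppose that some $s_{3j}$ lies in $S$.
Then all of them do, and going once round the rim shows that all lie in $\{0,1\}$.
A low step now has $z=0$ and $u\in\{0,1\}$, and $u=1$ forces $x'=0$.
A high step has $(x,z,u)=(0,1,0)$.
So the solution is trivial.

In a nontrivial solution, therefore, every $s_{3j}$ lies in $(\frac13,\frac23)$.
By Lemma~\ref{lem:low} all steps are high.
Since $B_+\geq1/\sqrt2>\frac23$ on $[-\delta,0]$, every step has $x'=B_-(u)$.
Thus the $s_{3j}$ form a periodic orbit of
\[ \varphi=B_-\circ B_+\circ A_+. \]
On the nonnegative axis, $\varphi$ is defined on the interval $[0,\bar x]$, where $B_+(A_+(\bar x))=-\delta$.
The calculation in the proof of Lemma~\ref{lem:high} shows that $A_+(\bar x)<1.1$ and $\bar x<\frac23$.

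The function $\varphi$ is increasing and convex.
Indeed, it is the composition of the increasing convex functions $A_+$ on $[0,\bar x]$, $-B_+$ on $[1,1.1]$, and $v\mapsto B_-(-v)$ on $[0,\delta]$.
Moreover
\[ \varphi(0)=\varphi'(0)=0,\qquad \varphi(\bar x)=1/\sqrt2>\bar x. \]
So $\varphi$ has exactly one positive fixed point $x^*$, and it satisfies $x^*<\bar x$ and $\varphi'(x^*)>1$.
All periodic points of an increasing function are fixed.
Hence the only nontrivial solution is the one that repeats the three numbers
\[ x^*>0,\qquad A_+(x^*)>1,\qquad B_+(A_+(x^*))<0. \]
(They are approximately $0.579$, $1.089$ and $-0.197$.)

At this solution all three square roots are nonzero, so the second product in \eqref{eq:jac} is nonzero.
The return map is the $(n/3)$-th iterate of $\varphi$, with derivative $\varphi'(x^*)^{n/3}>1$.
The solution is therefore nonsingular.
\end{proof}

We can now prove both theorems.

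\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By Lemmas~\ref{lem:stable} and~\ref{lem:unique}, it suffices to show that $\theta^*$ is stable over $\R$.

The quadratic part of \eqref{B} is, up to sign, the definite form $(u+z)^2+z^2$.
So a real common zero of the quadratic parts has a zero coordinate.
As in the proof of Lemma~\ref{lem:complex}, all its coordinates then vanish.
This is \ref{S1}.

Property \ref{S2} and the nonsingularity of the nontrivial solution follow from Lemma~\ref{lem:unique}.
The nonzero trivial solutions are nonsingular by Lemma~\ref{lem:isosceles}.
Near the origin, the same lemma gives
\[
z=\tfrac14x-\tfrac14x^2+O(x^3),\qquad
u=-\tfrac12x+\tfrac58x^2+O(x^3),\qquad
x'=x-\tfrac34x^2+O(x^3).
\]
There are $n/3$ steps, so $g_{\theta^*}(t)=t-\frac n4t^2+O(t^3)$.
This proves \ref{S3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:neg}]
Minimal rigidity and the formula for $c_2(W_m)$ are Lemma~\ref{lem:complex}.
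Since $W_m$ is not redundantly rigid, parts \ref{it:jj} and \ref{it:gt} of Theorem~\ref{thm:known} give a generic realisation in $\Mink$ that is not globally rigid.

The Lucas number $L_{2m}$ is even exactly when $3$ divides $m$.
So if $3$ does not divide $m$, then $c_2(W_m)$ is even, and by Lemma~\ref{lem:parity} no generic realisation is globally rigid.

If $3$ divides $m$, then Theorem~\ref{thm:explicit} gives a nonempty open set $U$ of edge length vectors, each with exactly one realisation up to isometry.
The realisations whose edge lengths lie in $U$ form a nonempty open set, and all of them are globally rigid.
Every nonempty open set contains a generic realisation.
\end{proof}

\begin{remark}
For the graphs $W_m$, an odd realisation number is both necessary and sufficient for the existence of a globally rigid generic realisation in $\Mink$.
We have not determined whether it is sufficient for every MIG.
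\end{remark}

\end{document}
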